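\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\XM}{X^{\mathrm{M}}}
\newcommand{\uM}{u^{\mathrm{M}}_q(G)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Log-modular quantum groups via a projective generator]{Log-modular quantum groups at even roots of unity via a projective generator}
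\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Negron. At an even order root of unity, and for a strongly admissible character lattice, the de-equivariantization of $\rep G_q$ along the quantum Frobenius is a finite non-degenerate braided tensor category. It is ribbon when $G$ is simply-connected, and it is the representation category of a quasi-Hopf algebra. The proof splits a projective generator off a single free module. It does not use the Steinberg module, flatness theorems for Hopf algebras, or actions of algebraic groups on categories.
\end{abstract}

\maketitle

\section{Introduction}

Small quantum groups at roots of unity of odd order are a standard source of non-semisimple modular categories. At even order the recipe breaks down already for $\mathfrak{sl}_2$, where the Hopf algebra generated by $E$, $F$ and $K$ need not have an $R$-matrix \cite{KS}. Negron \cite{N1} repaired the construction by starting from the braided category of representations of the big quantum group and collapsing the image of the quantum Frobenius. Our purpose is to show by a short argument that the result has the following property.

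\begin{definition}[\cite{CG}]
A ribbon tensor category is \emph{log-modular} if it is finite and non-degenerate. Here \emph{non-degenerate} means that every M\"uger central object, i.e.\ every object whose double braiding with all objects is the identity, is a sum of copies of the unit.
\end{definition}

Let $G$ be an almost simple complex algebraic group and $q$ a root of unity of even order, subject to the standing conditions of \cite{N1}, which are recalled in Section~\ref{sect:lattices}. Let $\Fr:\rep G^\vee\to\rep G_q$ be the quantum Frobenius, and write $(\rep G_q)_{G^\vee}$ for the category of finitely presented modules over the algebra $\O=\Fr\O(G^\vee)$. We prove both main theorems of \cite{N1}, including their versions for groups which are not simply-connected.

\begin{theorem}[{\ref{prop:tensor}, \ref{prop:ribbon}, \ref{thm:nondeg}}]\label{thm:A}
Suppose that the character lattice of $G$ is strongly admissible at $q$. Then $(\rep G_q)_{G^\vee}$ is a finite, non-degenerate, braided tensor category. If $G$ is simply-connected, or more generally if \eqref{eq:rho} holds, then it inherits the twist of $\rep G_q$ and is log-modular.
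\end{theorem}

\begin{theorem}[{\ref{thm:equiv}, \S\ref{sect:qhopf}}]\label{thm:B}
Under the same hypothesis, each balancing function $\omega$ makes the finite-dimensional algebra $\uM$ into a quasitriangular quasi-Hopf algebra, and makes the fiber at $1\in G^\vee$ into a braided tensor equivalence
\[
\Phi:(\rep G_q)_{G^\vee}\overset{\sim}{\longrightarrow}\rep\uM .
\]
When \eqref{eq:rho} holds, $\uM$ has a ribbon element which does not depend on $\omega$, and $\Phi$ is an equivalence of log-modular categories.
\end{theorem}

The central point is that $\Phi$ is an equivalence of linear categories, and the idea is as follows. The functor $\Phi$ is fully faithful on free modules $\O\ot V$. Finite-dimensional Hopf algebras are self-injective, and from this we find one $V$ which contains the regular $\uM$-module as a direct summand. The corresponding idempotent cuts out a summand $P$ of $\O\ot V$. Nakayama's lemma shows that $P$ is a projective generator, and Morita theory gives the equivalence. Rigidity, non-degeneracy and the quasi-Hopf structure then take about a paragraph each.

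\subsection{Comparison with earlier proofs}

In \cite{N1} the linear equivalence is imported from Arkhipov and Gaitsgory \cite{AG}. Their argument requires, among other things, either that induction from the small to the big quantum group be exact and faithful, or that the quantum function algebra be faithfully flat over $\O$. The first property is obtained from projectivity of the Steinberg module \cite{APW,N2}. The second belongs to the general flatness theory of Hopf algebras, for which see \cite{Sk2}. Rigidity is then deduced in \cite{N1} from a theorem of Masuoka and Wigner \cite{MW}, and non-degeneracy from a theory of rational group actions on tensor categories which occupies a section and an appendix.

The sequel \cite{N3} treats all roots of unity, which we do not attempt. It works with base change of presentable categories and draws on results of Takeuchi, Nichols--Zoeller and Skryabin. Other constructions of these quasi-Hopf algebras use local modules in type $A_1$ \cite{CGR}, or Nichols algebras and twisted doubles \cite{GLO}. General criteria for modules over an ind-algebra to form a ribbon category appear in \cite{SY}.

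None of these results is used below. From the theory of quantum groups we quote the basic relations, the existence of Weyl modules, the braiding and twist, the existence of $\Fr$, and the finite dimension of Lusztig's small quantum group. These are all stated in Section~\ref{sect:prelim}.

\subsection{Sources of the ingredients}

The algebra $\uM$, the functor $\Phi$, and the statements of Lemmas~\ref{lem:classical}(b) and~\ref{lem:normal} come from \cite{AG}, and Lemma~\ref{lem:free} amounts to a computation of induced modules found there. We prove them here in the range of parameters we need. Balancing functions, the isomorphism $T$ of Section~\ref{sect:T}, and the highest weight calculation in Section~\ref{sect:nondeg} come from \cite{N1}. Testing centrality against free modules goes back to the modularization of Brugui\`eres and M\"uger \cite{Br,Mu}. Obtaining projectivity from the Frobenius property of a finite Hopf algebra is an old device \cite{KT}, and Lemma~\ref{lem:summand} could also be derived from Skryabin's much deeper theorem on coideal subalgebras \cite{Sk1}. What we believe to be new is the way these ingredients are combined in Section~\ref{sect:finite}.

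\tableofcontents

\section{Preliminaries}\label{sect:prelim}

We work over $\C$ and use the terminology of \cite{EGNO}. Throughout, $q$ has order $2l$ and $G$ is almost simple, with character lattice $X$ and root lattice $Q$.

\subsection{Strongly admissible lattices}\label{sect:lattices}

Normalize the invariant form so that short roots have square length $2$. For a root $\gamma$ put
\[
\langle\gamma,\lambda\rangle=2(\gamma,\lambda)/(\gamma,\gamma),\qquad q_\gamma=q^{(\gamma,\gamma)/2},\qquad l_\gamma=\ord(q_\gamma^2).
\]
The letters $\alpha,\beta$ denote simple roots, and $2\rho$ is the sum of the positive roots. As in \cite{N1} and \cite[35.1.2]{Lu}, we assume
\begin{equation}\label{eq:standing}
l_\alpha>-\langle\alpha,\beta\rangle\quad\text{for all }\alpha\neq\beta.
\end{equation}
This forces every $l_\gamma\geq2$, except in rank one at $q=-1$. In that one case the undivided root vectors $E_\gamma,F_\gamma$ are to be omitted from all definitions and statements below, and only $E_\alpha^{(l_\alpha)},F_\alpha^{(l_\alpha)}$ are kept.

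Let $r$ be the exponent of $X/Q$. A choice of $q^{1/r}$ defines the bicharacter $\Omega(\lambda,\mu)=q^{(\lambda,\mu)}$ on $X$. Put
\[
\XM=\{x\in X:\Omega(x,\lambda)^2=1\text{ for all }\lambda\in X\},\qquad Z=X/\XM .
\]
The lattice $\XM$ contains each $l_\alpha\alpha$, so $Z$ is finite. Also $l_\alpha$ divides $\langle\alpha,x\rangle$ for $x\in\XM$. The dual group $G^\vee$ has character lattice $\XM$, simple roots $l_\alpha\alpha$, and simple coroots $\langle\alpha,-\rangle/l_\alpha$.

We assume from now on that $X$ is \emph{strongly admissible}, which means that $\Omega\equiv1$ on $\XM\times\XM$. For the ribbon structure we will also need
\begin{equation}\label{eq:rho}
\Omega(2\rho,x)=1\quad\text{for all }x\in\XM .
\end{equation}
This holds for simply-connected $G$, because then $\rho\in X$.

\begin{remark}
In \cite{N1} the lattice $\XM$ is written as $\{x:(x,X)\subset l\mathbb{Z}\}$. The two descriptions agree if $q^{1/r}$ has order $2lr$, which can always be arranged. For other choices of root the lattice of \cite{N1} can be smaller. For $\mathrm{SL}_3$ with $q^{1/3}=e^{\pi i/4}$, for example, it is $4Q$, whereas $\XM=4X$. In such a case a simple module whose highest weight lies in the larger lattice but not in the smaller one is M\"uger central, and remains nontrivial after de-equivariantization along the smaller lattice. So equality of the two lattices is implicit in the theorems of \cite{N1}.
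\end{remark}

\subsection{The ribbon category $\rep G_q$}

Let $U_q$ be Lusztig's divided power algebra at $q$, with
\[
\Delta(E_\alpha)=E_\alpha\ot1+K_\alpha\ot E_\alpha,\qquad \Delta(F_\alpha)=F_\alpha\ot K_\alpha^{-1}+1\ot F_\alpha .
\]
The objects of $\rep G_q$ are the finite-dimensional $X$-graded $U_q$-modules on which the toral elements act through the grading. In particular $K_\alpha$ acts on $V_\lambda$ by $\Omega(\alpha,\lambda)$. We write $\Rep G_q$ for the category of unions of such modules. For each dominant $\mu\in X$, the Weyl module is an object of $\rep G_q$ with highest weight $\mu$.

The algebra $U_q$ is generated by its toral part and the elements $E_\alpha$, $F_\alpha$, $E_\alpha^{(l_\alpha)}$, $F_\alpha^{(l_\alpha)}$. For $n<l_\alpha$, the divided power $E_\alpha^{(n)}$ is a multiple of $E_\alpha^n$. The element $E_\alpha^{(a)}$ commutes with $E_\alpha$, and with $F_\beta^{(b)}$ for $\beta\neq\alpha$. By \cite[23.1.3, 7.1.5]{Lu} we have
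\begin{equation}\label{eq:comm}
E_\alpha^{(a)}F_\alpha^{(b)}v=\sum_{t\geq0}\qbin{a-b+\langle\alpha,\lambda\rangle}{t}_{q_\alpha}F_\alpha^{(b-t)}E_\alpha^{(a-t)}v\qquad(v\in V_\lambda),
\end{equation}
\begin{equation}\label{eq:serre}
\sum_{s=0}^m(-1)^sq_\alpha^{s(1-m-\langle\alpha,\beta\rangle)}E_\alpha^{(s)}E_\beta E_\alpha^{(m-s)}=0\qquad(\alpha\neq\beta,\ m>-\langle\alpha,\beta\rangle).
\end{equation}
There are symmetric relations with $E$ and $F$ exchanged. The subalgebra generated by the $E_\alpha$, $F_\alpha$ and $K_\alpha^{\pm1}$ is finite-dimensional \cite[\S8.2, Theorem 8.3]{Lu90}.

The braiding is $c=\operatorname{swap}\circ R$ with $R=\Theta\Omega^{-1}$. Here $\Omega$ acts on $V_\lambda\ot W_\mu$ by $\Omega(\lambda,\mu)$ and, for a suitable order on the positive roots,
\begin{equation}\label{eq:theta}
\Theta=\prod_{\gamma>0}\Big(1+\sum_{0<n<l_\gamma}c_{\gamma,n}\,E_\gamma^{\,n}\ot F_\gamma^{\,n}\Big)
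\end{equation}
with scalars $c_{\gamma,n}$ and root vectors $E_\gamma,F_\gamma$ of degrees $\pm\gamma$. See \cite[Chapter 32]{Lu} and \cite[8.30]{Ja}. The sums stop below $l_\gamma$ because, at generic parameter, the coefficient of $E_\gamma^{(n)}\ot F_\gamma^{(n)}$ is a unit times $\prod_{s=1}^n(q_\gamma^s-q_\gamma^{-s})$. The standard twist $\theta$ makes $\rep G_q$ a ribbon category, and it acts on a simple module of highest weight $\lambda$ by $\Omega(\lambda,\lambda+2\rho)^{-1}$ \cite[\S8.3]{CP}.

\subsection{The quantum Frobenius}

Call an object of $\Rep G_q$ \emph{classical} if its weights lie in $\XM$. No root lies in $\XM$ when $l_\gamma\geq 2$, since $\Omega(\gamma,\gamma)=q_\gamma^2\neq1$. Hence every $E_\gamma$ and $F_\gamma$ acts as zero on a classical module.

Put $\eta_\alpha=q_\alpha^{l_\alpha^2}\in\{\pm1\}$. The quantum Frobenius \cite[Theorem 35.1.9]{Lu} is a tensor functor $\Fr:\rep G^\vee\to\rep G_q$ which does not change the underlying graded vector spaces. On $\Fr W$ the elements $E_\alpha^{(l_\alpha)}$ and $\eta_\alpha F_\alpha^{(l_\alpha)}$ act as the Chevalley generators $e_\alpha$ and $f_\alpha$ of $\operatorname{Lie}G^\vee$. (The sign is the rescaling which identifies Lusztig's quasi-classical relations with the classical ones.)

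\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(a)] If $V$ or $W$ is classical, then $c(v\ot w)=\Omega(\lambda,\mu)^{-1}w\ot v$ for $v\in V_\lambda$ and $w\in W_\mu$. In particular classical modules are M\"uger central.
\item[(b)] $\Fr$ is an equivalence onto the finite-dimensional classical modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator \eqref{eq:theta} acts as the identity, and $\Omega(\lambda,\mu)=\pm1$.

(b) The functor is fully faithful because the $e_\alpha,f_\alpha$ generate $\operatorname{Lie}G^\vee$. Let $V$ be classical and finite-dimensional. Define operators $e_\alpha=E_\alpha^{(l_\alpha)}$ and $f_\alpha=\eta_\alpha F_\alpha^{(l_\alpha)}$ on $V$, and let $h_\alpha$ act on $V_x$ by $k=\langle\alpha,x\rangle/l_\alpha$. By \eqref{eq:comm} and \cite[34.1.2]{Lu}, on $V_x$ we have
\[
[E_\alpha^{(l_\alpha)},F_\alpha^{(l_\alpha)}]=\qbin{kl_\alpha}{l_\alpha}_{q_\alpha}=\eta_\alpha^{k+1}k=\eta_\alpha k,
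\]
since $\eta_\alpha^k=\Omega(l_\alpha\alpha,x)=1$. Thus $[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha$, and the brackets with the $h_\alpha$ are the expected ones. The Serre relations follow, because $e_\beta$ is a lowest weight vector and $f_\beta$ a highest weight vector for the triple $(e_\alpha,h_\alpha,f_\alpha)$ acting on the finite-dimensional space $\End_\C(V)$. So $V$ is a $\operatorname{Lie}G^\vee$-module with weights in $\XM$, that is, a $G^\vee$-module. Its image under $\Fr$ is the original module.
\end{proof}

\subsection{The de-equivariantization}

Let $G^\vee$ act on $\O(G^\vee)$ by right translation. By Lemma~\ref{lem:classical}, $\O=\Fr\O(G^\vee)$ is a commutative, M\"uger central algebra in $\Rep G_q$. We call the modules $\O\ot V$, for $V$ in $\rep G_q$, \emph{free}. By definition
\[
\D=(\rep G_q)_{G^\vee}
\]
consists of the left $\O$-modules in $\Rep G_q$ which are cokernels of maps between free modules. The ring $\O$ is Noetherian, and every finite subset of an object of $\Rep G_q$ lies in a finite-dimensional subobject. So these are exactly the modules which are finitely generated over the ring $\O$, and $\D$ is abelian.

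The braiding turns left modules into bimodules. By Lemma~\ref{lem:classical}(a), the product $M\ot_\O N$ is the quotient of $M\ot N$ by the relations
\begin{equation}\label{eq:rel}
fm\ot n=\Omega(\lambda,x)^{-1}\,m\ot fn\qquad(f\in\O_x,\ m\in M_\lambda,\ n\in N),
\end{equation}
with $\O$ acting on the first factor. As for any central commutative algebra, $c$ descends to these quotients and makes $\D$ a braided monoidal category, and $V\mapsto\O\ot V$ is a braided monoidal functor \cite{Pa}.

\section{The algebra $\uM$}

Let $\widehat U_q$ be the algebra of natural endomorphisms of the forgetful functor from $\rep G_q$ to vector spaces. Elements of $U_q$ and functions on $X$ define elements of $\widehat U_q$. Let $Z^\vee$ be the group of characters of $X$ which are trivial on $\XM$. It contains each $K_\alpha^2$.

\begin{definition}[\cite{AG,N1}]
The algebra $u=\uM$ is the subalgebra of $\widehat U_q$ generated by $Z^\vee$ and the elements $\E_\alpha=K_\alpha E_\alpha$ and $F_\alpha$.
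\end{definition}

For $\chi\in Z^\vee$ we have
\begin{equation}\label{eq:coprod}
\begin{gathered}
\Delta(\chi)=\chi\ot\chi,\qquad \Delta(\E_\alpha)=\E_\alpha\ot K_\alpha+K_\alpha^2\ot\E_\alpha,\\
\Delta(F_\alpha)=F_\alpha\ot K_\alpha^{-1}+1\ot F_\alpha .
\end{gathered}
\end{equation}
The first tensor factors all lie in $u$, and $u$ acts on classical modules by the counit. Therefore
\begin{equation}\label{eq:second}
h(w\ot v)=w\ot hv\qquad(h\in u,\ w\in W,\ v\in V)\quad\text{whenever $W$ is classical.}
\end{equation}

We need two facts about $u$. Write $V^u$ for the subspace of $V$ on which $u$ acts by the counit.

\begin{lemma}\label{lem:normal}
For $V$ in $\rep G_q$, the subspace $V^u$ is a classical subobject.
\end{lemma}

\begin{proof}
The space $V^u$ is spanned by the weight vectors which have weight in $\XM$ and are killed by all $E_\beta$ and $F_\beta$. Let $v$ be such a vector and put $w=E_\alpha^{(l_\alpha)}v$. The weight of $w$ lies in $\XM$. Since $E_\alpha^{(n)}v=0$ for $0<n<l_\alpha$, relation \eqref{eq:comm} gives $F_\alpha w=0$. For $\beta\neq\alpha$, relation \eqref{eq:serre} applies with $m=l_\alpha$, by \eqref{eq:standing}. All its terms with $s>0$ kill $v$, so $E_\beta w=0$. The remaining generators, $E_\alpha$ and $F_\beta$ for $\beta\neq\alpha$, commute with $E_\alpha^{(l_\alpha)}$. Thus $w\in V^u$. The argument for $F_\alpha^{(l_\alpha)}v$ is symmetric.
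\end{proof}

\begin{lemma}\label{lem:summand}
The algebra $u$ is finite-dimensional, and the regular $u$-module is a direct summand of $V|_u$ for some $V$ in $\rep G_q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the finite group of characters of $X$ generated by $Z^\vee$ and the $K_\alpha$. Let $H\subset\widehat U_q$ be generated by $\Gamma$ and the $E_\alpha,F_\alpha$. Conjugation by $\Gamma$ rescales the generators. Hence $H=\sum_{g\in\Gamma}ug$, and likewise $H$ is spanned by finitely many translates of the image of Lusztig's finite-dimensional algebra. The formulas for the coproduct and antipode on generators show that $H$ is a Hopf algebra.

Being a finite-dimensional subalgebra of $\widehat U_q$, the algebra $H$ acts faithfully on some object $V_0$. So the regular $H$-module embeds in $V=V_0^{\oplus n}$, where $n=\dim V_0$. A finite-dimensional Hopf algebra is Frobenius \cite{LS}, hence self-injective, and this embedding splits.

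It remains to split $u$ off $H$. For $x\in\XM$, the algebra $H$ acts on the nonzero weight space $\O_x$ by a character $\pi_x$, which kills $E_\alpha,F_\alpha$ and sends $g\in\Gamma$ to $g(x)$. The algebra endomorphism $\sigma_x=(\pi_x\ot1)\Delta$ of $H$ fixes $u$ pointwise, by \eqref{eq:coprod}, and multiplies $g$ by $g(x)$. So $ug$ lies in the joint eigenspace of the $\sigma_x$ with eigenvalue $g|_{\XM}$. This eigenvalue is trivial exactly when $g\in Z^\vee$. Hence $H=u\oplus\sum_{g\notin Z^\vee}ug$ as a left $u$-module.
\end{proof}

\section{Finiteness of $(\rep G_q)_{G^\vee}$}\label{sect:finite}

Let $\ev:\O\to\C$ be evaluation at the identity, with kernel $\m$. By \eqref{eq:second}, the actions of $u$ and $\O$ on any object of $\D$ commute. So we have a right exact functor
\[
\Phi:\D\to\rep u,\qquad \Phi M=M/\m M,
\]
and $\ev\ot1$ identifies $\Phi(\O\ot V)$ with $V|_u$.

\begin{theorem}\label{thm:equiv}
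The functor $\Phi$ is an equivalence of linear categories.
\end{theorem}

The proof follows two lemmas.

\begin{lemma}\label{lem:free}
The functor $\Phi$ is fully faithful on free modules, and hence on their direct summands.
\end{lemma}

\begin{proof}
Take $V,W$ in $\rep G_q$ and put $Y=W\ot V^*=\Hom_\C(V,W)$. By adjunction,
\[
\Hom_\D(\O\ot V,\O\ot W)=\Hom_{G_q}(V,\O\ot W)=(\O\ot Y)^{G_q},
\]
and in these terms $\Phi$ is the map $\ev\ot1$. By \eqref{eq:second}, the invariants on the right lie in $\O\ot Y^u$. By Lemmas~\ref{lem:normal} and~\ref{lem:classical}(b), $Y^u$ is a $G^\vee$-module. The invariants are therefore the equivariant functions $G^\vee\to Y^u$, and evaluation at the identity maps these bijectively onto $Y^u$.

Finally, $Y^u=\Hom_u(V,W)$. Indeed, the generators of $u$ act on $y\in Y$ by
\[
\begin{gathered}
\chi\cdot y=\chi y\chi^{-1},\qquad F_\alpha\cdot y=(F_\alpha y-yF_\alpha)K_\alpha,\\
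\E_\alpha\cdot y=(\E_\alpha y-K_\alpha^2yK_\alpha^{-2}\E_\alpha)K_\alpha^{-1},
\end{gathered}
\]
and $K_\alpha^2\in Z^\vee$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
If $\Phi M=0$ then $M=0$. Consequently a map $\varphi$ in $\D$ is surjective whenever $\Phi\varphi$ is.
\end{lemma}

\begin{proof}
Let $V\subset M$ be a finite-dimensional subobject which generates $M$. The annihilator $I\subset\O$ of $M$ is the kernel of the morphism $\O\to M\ot V^*$ adjoint to the action. So $I$ is a subobject of $\O$, that is, a translation invariant ideal, and it equals $0$ or $\O$. If $M=\m M$, then $I$ meets $1+\m$ by Nakayama's lemma. Hence $I=\O$ and $M=0$. For the second claim, apply the first to the cokernel of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Take $V$ as in Lemma~\ref{lem:summand}. By Lemma~\ref{lem:free}, a projection of $V|_u$ onto $u$ lifts to an idempotent endomorphism of $\O\ot V$. Its image $P$ satisfies $\Phi P\cong u$ and $\End_\D(P)\cong u^{\mathrm{op}}$.

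\emph{Every object is a quotient of some $P^{\oplus n}$.} It is enough to treat a free module $L$. Choose a surjection $u^{\oplus n}\to\Phi L$. It lifts to a map $P^{\oplus n}\to L$ by Lemma~\ref{lem:free}, and the lift is surjective by Lemma~\ref{lem:nakayama}.

\emph{The object $P$ is projective.} It is enough to split each surjection $M\to P$. Precompose it with a surjection $P^{\oplus n}\to M$. The functor $\Phi$ takes the composite to a surjection $u^{\oplus n}\to u$, which has a section. By Lemma~\ref{lem:free}, this section lifts to a section of $P^{\oplus n}\to P$. Composing with $P^{\oplus n}\to M$ splits the given map.

Thus $P$ is a projective generator, and $\Hom_\D(P,-):\D\to\rep u$ is an equivalence by Morita theory. The natural map
\[
\Hom_\D(P,M)\longrightarrow\Hom_u(\Phi P,\Phi M)=\Phi M
\]
is bijective for $M=P^{\oplus n}$, and both sides are right exact in $M$. Since every $M$ has a presentation by such objects, $\Phi\cong\Hom_\D(P,-)$.
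\end{proof}

\section{Rigidity and the ribbon structure}

\subsection{Balancing functions and duals}\label{sect:T}

A \emph{balancing function} \cite[\S3.2]{N1} is a map $\omega:X\times X\to\C^\times$ which is a character in its first variable and satisfies
\[
\omega(x,\mu)=1=\omega(\lambda,0),\qquad \omega(\lambda,\mu+x)=\Omega(\lambda,x)^{-1}\omega(\lambda,\mu)\qquad(x\in\XM).
\]
To obtain one, choose a section $s:Z\to X$ with $s(0)=0$ and put $\omega(\lambda,x+s(z))=\Omega(\lambda,x)^{-1}$. The first condition then holds by strong admissibility.

For $M,N$ in $\D$, let $\omega$ act on $M_\lambda\ot N_\mu$ by the scalar $\omega(\lambda,\mu)$. This invertible operator commutes with the action of $\O$ on the first factor. For $f\in\O_x$, $m\in M_\lambda$ and $n\in N_\mu$, it sends
\[
fm\ot n-m\ot fn\quad\text{to}\quad\omega(\lambda,\mu)\big(fm\ot n-\Omega(\lambda,x)^{-1}m\ot fn\big).
\]
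By \eqref{eq:rel}, it therefore identifies the ordinary tensor product of $M$ and $N$ over the commutative ring $\O$ with $M\ot_\O N$. Reducing modulo $\m$ gives a natural linear isomorphism
\begin{equation}\label{eq:T}
T:\Phi M\ot\Phi N\overset{\sim}{\longrightarrow}\Phi(M\ot_\O N).
\end{equation}
It is the obvious identification when $M$ or $N$ is $\O$.

\begin{proposition}\label{prop:tensor}
The category $\D$ is a finite braided tensor category.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:equiv}, $\D$ is a finite abelian category with simple unit $\O$, and $\Phi$ is exact and faithful. By \eqref{eq:T}, the product $\ot_\O$ is then exact in each variable.

Free modules have duals, since $V\mapsto\O\ot V$ is monoidal. Write any $M$ as the cokernel of a map $L_1\to L_0$ of free modules, and let $N$ be the kernel of the dual map $L_0^*\to L_1^*$. The evaluation for $L_0$ induces a pairing $N\ot_\O M\to\O$. For all $A,B$ in $\D$, this pairing gives a map
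\[
\Hom(A,B\ot_\O N)\longrightarrow\Hom(A\ot_\O M,B).
\]
The map is bijective, since exactness of $\ot_\O$ identifies both sides with the kernel of $\Hom(A\ot_\O L_0,B)\to\Hom(A\ot_\O L_1,B)$. So $N$ is a left dual of $M$. As $\D$ is braided, it is also a right dual.
\end{proof}

\subsection{The twist}

\begin{proposition}\label{prop:ribbon}
Assume \eqref{eq:rho}. Then the maps $\theta_M$ form a ribbon structure on $\D$. It is the only one for which $V\mapsto\O\ot V$ is a ribbon functor.
\end{proposition}

\begin{proof}
The algebra $\O$ is a sum of simple modules with highest weights $x\in\XM$, and $\Omega(x,x+2\rho)=1$ for these weights. So $\theta_\O=1$. Since $\O$ is M\"uger central, $\theta_{\O\ot M}=1\ot\theta_M$. Naturality of $\theta$ with respect to the action map now shows that $\theta_M$ is $\O$-linear. The identity $\theta_{M\ot N}=(\theta_M\ot\theta_N)c_{N,M}c_{M,N}$ descends to $M\ot_\O N$.

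The identity $\theta_{M^*}=(\theta_M)^*$ holds for free modules, because it holds in $\rep G_q$. A general $M$ is a quotient of a free module $L$, so that $M^*\subset L^*$, and the identity follows by naturality. Uniqueness also follows from the fact that every object is a quotient of a free module.
\end{proof}

\section{Non-degeneracy}\label{sect:nondeg}

The next result completes the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:nondeg}
Every M\"uger central object of $\D$ is isomorphic to some $\O^{\oplus n}$.
\end{theorem}

\begin{proof}
Let $M$ be M\"uger central in $\D$, and take $V$ in $\rep G_q$. The map $v\ot m\mapsto(1\ot v)\ot m$ is an isomorphism $V\ot M\to(\O\ot V)\ot_\O M$. By naturality of $c$, it intertwines the double braidings of $\Rep G_q$ and $\D$. So $c_{M,V}c_{V,M}$ is the identity.

Let $V$ be the Weyl module with dominant highest weight $\mu$ and highest weight vector $v$, and let $0\neq m\in M_\lambda$. Every $E_\gamma$ kills $v$, so \eqref{eq:theta} gives $c_{V,M}(v\ot m)=\Omega(\lambda,\mu)^{-1}m\ot v$. A second application of \eqref{eq:theta} gives
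\[
v\ot m=c_{M,V}c_{V,M}(v\ot m)\ \in\ \Omega(\lambda,\mu)^{-2}\,v\ot m+\sum_{\nu<\mu}V_\nu\ot M .
\]
Hence $\Omega(\lambda,\mu)^2=1$ for all dominant $\mu\in X$. These $\mu$ generate $X$, because any weight becomes dominant after adding a large multiple of $2\rho$. Thus $\lambda\in\XM$, and $M$ is classical.

It follows that $u$ acts on $\Phi M$ by the counit. So $\Phi M\cong\Phi(\O^{\oplus n})$ for some $n$, and $M\cong\O^{\oplus n}$ by Theorem~\ref{thm:equiv}.
\end{proof}

\section{The quasi-Hopf structure on $\uM$}\label{sect:qhopf}

We use reconstruction in the following form \cite[Theorem 5.13.7]{EGNO}. Let $\Phi$ be an exact faithful functor from a finite tensor category to finite-dimensional vector spaces which preserves the unit, and let $T$ be a natural isomorphism as in \eqref{eq:T}, compatible with the unit. Then $\End(\Phi)$ is a quasi-Hopf algebra, and $(\Phi,T)$ is a tensor equivalence onto its representation category.

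\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $\Phi$ as a functor to vector spaces. By Theorem~\ref{thm:equiv} its endomorphism algebra is $u$. So Proposition~\ref{prop:tensor} and \eqref{eq:T} give $u$ a quasi-Hopf structure, with coproduct $\nabla$ and associator $\phi$, for which $(\Phi,T)$ is a tensor equivalence. The braiding of $\D$ is natural, so it is given by an $R$-matrix $R^\omega\in u\ot u$. Likewise, under \eqref{eq:rho}, the twist of $\D$ is given by a ribbon element of $u$.

These elements can be read off from free modules, because $u$ acts faithfully on the module of Lemma~\ref{lem:summand}. On free modules $\Phi$ is restriction to $u$, and $T$ is the operator $\omega$ on $V\ot W$. Therefore
\[
\nabla(h)=\omega^{-1}\Delta(h)\,\omega,\qquad R^\omega=\omega_{21}^{-1}R\,\omega,\qquad \phi(\lambda,\mu,\nu)=\frac{\omega(\lambda,\mu)\,\omega(\lambda,\nu)}{\omega(\lambda,\mu+\nu)},
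\]
and the ribbon element is the operator $\theta$, which does not involve $\omega$. This is the structure written down in \cite[\S4]{N1}. For every $\omega$ the category $\rep u$ is equivalent to $\D$ as a braided tensor category, and as a ribbon category under \eqref{eq:rho}. In the latter case it is log-modular by Theorem~\ref{thm:A}.
\end{proof}

\end{document}
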